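# The non-isothermal Ericksen–Leslie system with general elasticity: well-posedness, dynamics, and the sharp range of Frank constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible non-isothermal Ericksen–Leslie system of Hieber and Prüss in bounded three-dimensional domains, with a general free energy $\psi(\theta,d,\nabla d)$, general Leslie stress, and the natural nonlinear boundary conditions. We prove strong well-posedness and a continuation criterion that needs only a modulus of continuity. For analytic $\psi$, precompact orbits converge, and dynamic stability is equivalent to local maximality of the entropy. For the Oseen–Frank energy the theory applies when $k_1,k_2,k_3>0$ and $0<k_2+k_4<4k_1k_2/(k_1+k_2)$. Outside the closure of this interval the linearized problem is ill-posed.

## 1. Model and results

### 1.1 The model

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain, with outer normal $\nu$ extended smoothly to $\bar\Omega$. Write $(\nabla u)_{ij}=\partial_ju_i$, $D_t=\partial_t+u\cdot\nabla$ and $P_d=I-d\otimes d$. The density is $1$.

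The free energy $\psi$ and the tensors $A,B,L,\Gamma,K$ are smooth functions on
$$\mathcal Z=\{(\theta,d,F):\ \theta>0,\ |d|=1,\ F^{\mathsf T}d=0\},$$
evaluated at $F=\nabla d$. The maps $L,\Gamma$ take values in $d^\perp$. Partial derivatives of $\psi$ refer to any smooth extension. Put
$$\eta=-\psi_\theta,\quad e=\psi+\theta\eta,\quad h=P_d(\operatorname{div}\psi_F-\psi_d),\quad S=A\nabla u+Bh .$$
The system for $z=(u,\theta,d)$ is
$$
\begin{aligned}
D_tu+\nabla\pi&=\operatorname{div}\big(S-(\nabla d)^{\mathsf T}\psi_F\big),\qquad \operatorname{div}u=0,\\
\theta D_t\eta-\operatorname{div}(K\nabla\theta)&=S:\nabla u+h\cdot D_td,\\
D_td&=L\nabla u+\Gamma h,\\
u=0,\quad K\nabla\theta\cdot\nu&=0,\quad P_d\psi_F\nu=0\quad\text{on }\partial\Omega .
\end{aligned}\tag{1.1}
$$
By the chain rule, the second line is equivalent to the energy balance
$$D_te-\operatorname{div}(K\nabla\theta)=(S-(\nabla d)^{\mathsf T}\psi_F):\nabla u+\operatorname{div}(\psi_F^{\mathsf T}D_td).$$
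So (1.1) contains the incompressible form of the non-isotropic model of [HP1, §2.8].

Fix an open set $\mathcal O\subset\mathcal Z$ on which the following hold, with $m>0$ locally uniform.

* **(A1)** $\psi_{\theta\theta}<0$ and $K\xi\cdot\xi\ge m|\xi|^2$.
* **(A2)** $(AG+Bh):G+(LG+\Gamma h)\cdot h\ge m(|G+G^{\mathsf T}|^2+|h|^2)$ whenever $\operatorname{tr}G=0$ and $h\perp d$.
* **(A3)** For fixed $(\theta,d,F)$, every half-space $H$ and all $\varphi\in C_c^\infty(\mathbb R^3;d^\perp)$,
$$\int_H\psi_{FF}(\theta,d,F)[\nabla\varphi,\nabla\varphi]\ge m\int_H|\nabla\varphi|^2 .$$

For the Leslie stress of [HP1], with $D=\frac12(G+G^{\mathsf T})$, the left side of (A2) is
$$2\mu_s|D|^2+\gamma^{-1}|h-\mu_PP_dDd|^2+\mu_L|P_dDd|^2+\mu_0(Dd\cdot d)^2 .$$
Thus (A2) holds if $\mu_s,\gamma>0$ and $\mu_0,\mu_L\ge0$. We assume neither Parodi's relation nor convexity of $\psi$ in $F$.

### 1.2 Previous results

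* Hieber and Prüss [HP1] proved local well-posedness, stability of constant states and continuation of solutions bounded in a trace space, for isotropic $\psi(\theta,|\nabla d|^2)$ without Leslie stress. In [HP2] they added the Leslie stress, keeping isotropic elasticity and scalar conductivity.
* De Anna and Liu [DL] treated a non-isothermal Oseen–Frank model for small data in the whole space. Isothermal whole-space results include [WW, FHM].
* The best result I know for anisotropic elasticity with the natural boundary condition is due to Hieber, Li and Wilke [HLW]. It is isothermal and local in time. It assumes $0<k_2+k_4\le\min(k_1,k_2,k_3)$, and also $9k_3>k_1$ or $2|k_1-k_3|<\min(k_2,k_3)$.
* The preprint [FG] treats an isothermal stochastic system without Leslie stress, with the boundary condition $\partial_\nu d=0$, under the strict Ericksen inequalities.

### 1.3 New results

Let $4<p<\infty$. Write $H^1_{0,\sigma}$ for the solenoidal fields in $H_0^1$. Let $\mathbb E_p(I)$ be the space of $z$ with $u(t)\in H^1_{0,\sigma}$ and
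$$u,\theta,d,\nabla d\in W^{1,p}(I;L^2)\cap L^p(I;H^2).$$
Its trace space is
$$X_p=(B^{2-2/p}_{2,p}\cap H^1_{0,\sigma})\times B^{2-2/p}_{2,p}\times B^{3-2/p}_{2,p}.$$
This embeds compactly in $\mathcal X=C_\sigma\times C(\bar\Omega)\times C^1(\bar\Omega)$, where $C_\sigma$ is the uniform closure of $C^\infty(\bar\Omega)\cap H^1_{0,\sigma}$. Set
$$\mathcal A=\{z\in\mathcal X:(\theta,d,\nabla d)(\bar\Omega)\subset\mathcal O\},$$
and let $\mathcal M_p$ consist of those $z\in X_p\cap\mathcal A$ that satisfy the boundary conditions.

Solutions are understood to take values in $\mathcal A$. An orbit is *precompact* if its closure in $\mathcal X$ is a compact subset of $\mathcal A$. This means that $(u,\theta,\nabla d)$ is bounded and equicontinuous in $x$, and that $(\theta,d,\nabla d)$ stays in a compact subset of $\mathcal O$.

An *equilibrium* is a state $(0,\theta_*,d_*)\in\mathcal M_p$ with $\theta_*$ constant, $d_*\in H^3$ and $h=0$. It is a stationary solution, with $\pi=-\psi$. The total energy and entropy are $\mathsf E=\int(\frac12|u|^2+e)$ and $\mathsf N=\int\eta$.

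**Theorem 1.** Let $z_0\in\mathcal M_p$.

(a) There is a unique maximal solution with $z(0)=z_0$ and $z\in\mathbb E_p(0,T)$ for all $T<T_+$. It depends continuously on $z_0\in\mathcal M_p$. It lies in $\mathbb E_q$ on compact subintervals of $(0,T_+)$ for every $q\in(4,\infty)$.

(b) If the orbit is precompact, then $T_+=\infty$ and $\sup_{t\ge1}\|z\|_{\mathbb E_q(t,t+1)}<\infty$ for every such $q$.

**Theorem 2.**

(a) Let $z_*=(0,\theta_*,d_*)\in\mathcal A$ be constant. Suppose $c|F|^2\le\psi-\psi_0(\theta)\le C|F|^2$ near $(\theta_*,d_*,0)$ in $\mathcal Z$, with $c>0$. Then $z_*$ is stable in $\mathcal M_p$. Solutions starting near $z_*$ are global and converge exponentially in $X_p$ to constant equilibria.

(b) If $\psi$ is real analytic, every precompact orbit converges in $X_p$ to a single equilibrium.

(c) If $\psi$ is real analytic, an equilibrium $z_*$ is Lyapunov stable in $\mathcal M_p\cap\{\mathsf E=\mathsf E(z_*)\}$ if and only if it is a local maximizer of $\mathsf N$ on this set.

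The Oseen–Frank energy, with $\alpha=k_2+k_4$ and all coefficients smooth functions of $\theta$, is
$$\psi=\psi_0(\theta)+\tfrac12\Big[k_1(\operatorname{div}d)^2+k_2(d\cdot\operatorname{curl}d+\tau_0)^2+k_3|d\times\operatorname{curl}d|^2+\alpha\big(\operatorname{tr}(\nabla d)^2-(\operatorname{div}d)^2\big)\Big].$$

**Theorem 3.** For this energy, (A3) holds if and only if
$$k_1,k_2,k_3>0,\qquad 0<\alpha<\alpha^*:=\frac{4k_1k_2}{k_1+k_2}.$$
Further, let $\tau_0=0$ and let $z_*=(0,\theta_*,d_*)$ be constant. Assume (A1) and (A2) near $(\theta_*,d_*,0)$, evaluate the coefficients at $\theta_*$, and assume $k_1,k_2,k_3>0$.

(a) If $0<\alpha<2\min(k_1,k_2)$, the conclusion of Theorem 2(a) holds.

(b) If $2\min(k_1,k_2)<\alpha<\alpha^*$ and $\psi$ is analytic, then $z_*$ is nonlinearly unstable in every $\Omega$.

(c) If $\alpha<0$ or $\alpha>\alpha^*$, the linearization at $z_*$ is ill-posed in a half-space whose boundary is parallel to $d_*$. There are smooth data of tangential frequency $n$ for which every strong solution grows at least like $e^{cn^2t}$.

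These theorems remove the isotropy assumption of [HP1, HP2]. Relative to [HLW], they add temperature and the long-time theory, and they enlarge the range of constants to one that is optimal up to its endpoints. When $k_1\ne k_2$, this range extends beyond Ericksen's inequalities, which are the range in (a). Long and Selinger [LS] identified such an intermediate regime from the static energy, and I claim no priority for $\alpha^*$ as a static threshold. We treat only incompressible flow in three dimensions, in $L^2$-based spaces.

**Remark.** Non-constant equilibria must be allowed in Theorem 2(b). Take $\psi=\psi_0(\theta)+\frac12|\nabla d|^2$ on $\{1<|x|<2\}$. Then $d=x/|x|$ satisfies $\Delta d+|\nabla d|^2d=0$ and $\partial_\nu d=0$. So Lemma 1 and Theorem 6(b) of the arXiv version of [HP1] fail as stated; the polar angle used there need not be globally defined. Compare the description of equilibria in [DSS].

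The proofs draw on several known ideas: de Simon's Hilbert-space approach to maximal regularity, Shibata's treatment of boundary data by half derivatives in time, the Giaquinta–Giusti iteration, and Simon's convergence method [Si].

## 2. Preliminaries

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. Integration by parts shows that along solutions $\mathsf E$ is constant and
$$\frac{d\mathsf N}{dt}=\mathsf D:=\int\frac{S:\nabla u+h\cdot(L\nabla u+\Gamma h)}{\theta}+\frac{K\nabla\theta\cdot\nabla\theta}{\theta^2}.$$
By (A1), (A2) and Korn's inequality, on compact subsets of $\mathcal A$,
$$\|u\|_{H^1}^2+\|\nabla\theta\|^2+\|h\|^2+\|\partial_td\|^2\le C\mathsf D.\tag{2.1}$$

For $I=\mathbb R$ or $I=(-\infty,T)$, put $\mathbb H^0=L^p(I;L^2)$ and $\mathbb H^2=W^{1,p}(I;L^2)\cap L^p(I;H^2)$. Define $\mathbb H^1$ by the norm
$$\|g\|_{L^p(I;H^1)}+\|\mathcal Dg\|_{L^p(I)},\qquad \mathcal Dg(t)^2=\int_I\frac{\|g(s)-g(t)\|^2}{(s-t)^2}\,ds .$$
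By Stein's theorem [St], $\mathbb H^1(\mathbb R)=H^{1/2}_p(\mathbb R;L^2)\cap L^p(\mathbb R;H^1)$. The Hilbert-valued case follows from the scalar one by the Kahane–Khintchine inequality. Even reflection extends each $\mathbb H^j$ from a half-line to $\mathbb R$, so constants below do not depend on $T$.

We use the following standard facts, for $j=1,2$; see [MS] and [PS, Chapters 3–4].

* **(T1)** $\mathbb H^j\hookrightarrow C_b(\bar I;B_{2,p}^{j-2/p})$, and $\mathbb H^2\hookrightarrow C^{s_0}(\bar I;C(\bar\Omega))$ for some $s_0>0$. The time trace $\mathbb E_p\to X_p$ has a bounded right inverse.
* **(T2)** If $g_0\in B^{j-2/p}_{2,p}$ vanishes on $\partial\Omega$, then $e^{|t|\Delta_D}g_0\in\mathbb H^j$, where $\Delta_D$ is the Dirichlet Laplacian. If $g\in\mathbb H^j$ and $g(0)=0$, then $1_{t>0}\,g\in\mathbb H^j$. Both maps are bounded.
* **(T3)** $\|\nabla a\|_{\mathbb H^1}\le C\|a\|_{\mathbb H^2}$ and $\|a\|_{\mathbb H^1}^2\le C\|a\|_{\mathbb H^0}\|a\|_{\mathbb H^2}$.

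**Lemma 4.** For $a,b\in\mathbb H^2$,
$$\|ab\|_{\mathbb H^2}+\|a\nabla b\|_{\mathbb H^1}+\big\||\nabla a||\nabla b|\big\|_{\mathbb H^0}\le C\big(\|a\|_\infty\|b\|_{\mathbb H^2}+\|a\|_{\mathbb H^2}\|b\|_\infty\big).$$

*Proof.* The Gagliardo–Nirenberg inequality $\|\nabla a\|_{L^4}^2\le C\|a\|_\infty\|a\|_{H^2}$ handles every term except $\mathcal D(a\nabla b)$.

Let $\mu(t,x)$ be the uncentered maximal function in $t$ of $|\partial_ta|$. Then $|a(s,x)-a(t,x)|\le\min(2\|a\|_\infty,|s-t|\mu(t,x))$, so
$$\int_I\frac{|a(s,x)-a(t,x)|^2}{(s-t)^2}\,ds\le8\|a\|_\infty\mu(t,x).$$
Split the increment of $a\nabla b$ as $a(s)(\nabla b(s)-\nabla b(t))+(a(s)-a(t))\nabla b(t)$. This gives
$$\mathcal D(a\nabla b)(t)\le\|a\|_\infty\mathcal D\nabla b(t)+\big(8\|a\|_\infty\|\mu(t)\|\,\|\nabla b(t)\|_{L^4}^2\big)^{1/2}.$$
The last term is at most $C(\|a\|_\infty\|b(t)\|_{H^2}+\|b\|_\infty\|\mu(t)\|)$. Conclude by (T3) and the Fefferman–Stein inequality $\|\mu\|_{\mathbb H^0}\le C\|\partial_ta\|_{\mathbb H^0}$ [FS]. ∎

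## 3. The linear problem

### 3.1 A chart

Fix $\hat z\in\mathcal A$. A *reference state* is a smooth $\bar z=(\bar u,\bar\theta,\bar d)\in\mathcal A$ in a small fixed $\mathcal X$-neighbourhood of $\hat z$. Reference states exist arbitrarily close to $\hat z$. They need not satisfy the boundary conditions for $\theta$ and $d$.

**Convention.** The constants $m,M$ are independent of the reference state. The constants $M'$ may depend on it.

Let $\bar P=P_{\bar d}$. For sections $\delta$ of the bundle $\bar d^\perp$, put $\bar\nabla=\bar P\nabla$ and $\overline{\operatorname{div}}=\bar P\operatorname{div}$. Parametrize nearby states by
$$u=\bar u+w,\qquad\theta=\bar\theta+\vartheta,\qquad d=\delta+\sqrt{1-|\delta|^2}\,\bar d,$$
and write $v=(w,\vartheta,\delta)$ and $V=(v,\bar\nabla\delta)$.

Let $J=\partial d/\partial\delta:\bar d^\perp\to d^\perp$, which is the identity at $\delta=0$. Then $\nabla d-J\bar\nabla\delta$ is a smooth function of $(\bar d,\nabla\bar d,\delta)$. Hence $\psi=\tilde\psi(x,\theta,\delta,G)$ with $G=\bar\nabla\delta$, where $x$ enters only through $(\bar d,\nabla\bar d)$. Computing the first variation in both sets of variables gives
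$$\sigma:=\tilde\psi_G=J^{\mathsf T}\psi_F,\qquad J^{\mathsf T}h=\overline{\operatorname{div}}\,\sigma-\tilde\psi_\delta.\tag{3.1}$$
The boundary condition for $d$ becomes $\sigma\nu=0$.

The linear parts of $\sigma$ and $\eta$ at $V=0$ are
$$\sigma^\circ=\mathsf C\bar\nabla\delta+b\vartheta+b_1\delta,\qquad\eta^\circ=c_0\vartheta-b:\bar\nabla\delta+b_2\cdot\delta .$$
Here $\mathsf C=\psi_{FF}$, $c_0=-\psi_{\theta\theta}\ge m$, and all coefficients are bounded by $M$. The same tensor $b=\tilde\psi_{\theta G}$ occurs in both formulas.

In the rest of this section, $A,B,L,\Gamma$ and $\mathsf K=K/\theta$ are evaluated at the reference state. With $\mathbb P$ the Helmholtz projection, define
$$\mathcal L(\lambda)v=\begin{pmatrix}\lambda w-\mathbb P\operatorname{div}(A\nabla w+B\,\overline{\operatorname{div}}\sigma^\circ)\\ \lambda\eta^\circ-\operatorname{div}(\mathsf K\nabla\vartheta)\\ \lambda\delta-L\nabla w-\Gamma\,\overline{\operatorname{div}}\sigma^\circ\\ \mathsf K\nabla\vartheta\cdot\nu|_{\partial\Omega}\\ \sigma^\circ\nu|_{\partial\Omega}\end{pmatrix}.$$

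### 3.2 Elliptic estimates

Condition (A3) gives Gårding's inequality on all $H^1$ sections:
$$\langle\mathsf C\bar\nabla\delta,\bar\nabla\delta\rangle\ge m\|\bar\nabla\delta\|^2-M'\|\delta\|^2.\tag{3.2}$$
To see this, take a fine partition of unity $\sum\chi_i^2=1$. On each patch freeze $\mathsf C$ and $\bar d$, flatten the boundary by a map with differential near the identity, and apply (A3). The errors are a small multiple of $\|\bar\nabla\delta\|^2$ plus $M'\|\delta\|^2$.

By (A2), $\Gamma$ is invertible on $\bar d^\perp$. Taking $h=-\Gamma^{-1}LG$ in (A2) shows that $A'=A-B\Gamma^{-1}L$ satisfies $A'G:G\ge m|G+G^{\mathsf T}|^2$ for trace-free $G$. Adding $-2mG^{\mathsf T}+M(\operatorname{tr}G)I$ to $A'G$ makes it positive definite on all matrices, and does not change its form on $H^1_{0,\sigma}$.

Classical regularity theory ([GM] for Stokes systems, [Mc, Theorem 4.18] for coercive Neumann problems) now gives the following for weak $H^1$ solutions.

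* **(E1)** If $w\in H^1_{0,\sigma}$ and $-\operatorname{div}(A'\nabla w)+\nabla\pi=f$, then $\|w\|_{H^2}\le M\|f\|+M'\|w\|_{H^1}$.
* **(E2)** If $\operatorname{div}(\mathsf K\nabla\vartheta)=f$ and $\mathsf K\nabla\vartheta\cdot\nu=g$ on $\partial\Omega$, then $\|\vartheta\|_{H^2}\le M(\|f\|+\|g\|_{H^1})+M'\|\vartheta\|_{H^1}$.
* **(E3)** If $\overline{\operatorname{div}}(\mathsf C\bar\nabla\delta)=f$ and $(\mathsf C\bar\nabla\delta)\nu=g$ on $\partial\Omega$, then
$$\|\delta\|_{H^3}+\|\bar\nabla\delta\|_{H^2}\le M(\|f\|_{H^1}+\|g\|_{H^2})+M'(\|\delta\|_{H^1}+\|f\|+\|g\|_{H^1}).$$

All norms are over $\Omega$. The form of the constants comes from the difference-quotient proofs, whose cutoffs and boundary charts depend only on $\Omega$. Top-order tangential derivatives are bounded by coercivity, and the others by solving the equation for them. These steps use only the leading coercivity constant and the sup norms of the coefficients. A differentiated coefficient always multiplies a term of lower order. In (E1) the normalized pressure satisfies $\|\pi\|\le M(\|f\|+\|\nabla w\|)$.

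### 3.3 The resolvent estimate

**Proposition 5.** There is $\omega\ge1$, depending on the reference state, with the following property. For $\operatorname{Re}\lambda\ge\omega$ and $\ell=|\lambda|$, the problem $\mathcal L(\lambda)v=(f_1,f_2,f_3,g_1|_{\partial\Omega},g_2|_{\partial\Omega})$, with $f_1=\mathbb Pf_1$, has a unique solution with $w\in H^1_{0,\sigma}$ and $V\in H^2$. It satisfies
$$\ell\|V\|+\|V\|_{H^2}\le M\mathfrak F,\qquad \mathfrak F:=\|f_1\|+\|f_2\|+\|f_3\|_{H^1}+\sum_{j=1}^2\big(\|g_j\|_{H^j}+\ell^{j/2}\|g_j\|\big).$$

*Proof.* **Reduction.** Put $h=\overline{\operatorname{div}}(\sigma^\circ-g_2\otimes\nu)$. Replacing $\overline{\operatorname{div}}\sigma^\circ$ by $h$ in the first and third equations changes $f_1,f_3$ into $f_1',f_3'$. Since $\|g_2\|_{H^1}\le M\ell^{-1/2}\mathfrak F$, we have $\|f_1'\|+\|f_3'\|_{H^1}\le M\mathfrak F$ for large $\omega$.

Put $\delta'=\delta-f_3'/\lambda$ and $\zeta=\lambda\delta'$. The third equation then reads
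$$h=\Gamma^{-1}(\zeta-L\nabla w).\tag{3.3}$$
Let $\sigma',\eta'$ be $\sigma^\circ,\eta^\circ$ with $\delta'$ in place of $\delta$. Take $(w,\vartheta,\zeta)\in H^1_{0,\sigma}\times H^1\times H^1$ as unknowns, with $h$ defined by (3.3). The weak problem is
$$
\begin{aligned}
\lambda\langle w,\varphi_1\rangle+\langle A\nabla w+Bh,\nabla\varphi_1\rangle&=\langle f_1',\varphi_1\rangle,\\
\lambda\langle\eta',\varphi_2\rangle+\langle\mathsf K\nabla\vartheta,\nabla\varphi_2\rangle&=\langle f_2',\varphi_2\rangle+\textstyle\int_{\partial\Omega}g_1\overline{\varphi_2},\\
\langle h,\varphi_3\rangle+\langle\sigma',\bar\nabla\varphi_3\rangle&=\langle G',\bar\nabla\varphi_3\rangle,
\end{aligned}
$$
where the new data satisfy $\|f_2'\|+\ell\|G'\|\le M\mathfrak F$.

**Energy estimate.** Set
$$X=\|w\|+\|\vartheta\|+\|\bar\nabla\delta'\|,\qquad Z=\|\nabla w\|+\|\nabla\vartheta\|+\|h\|.$$
Then $\ell\|\delta'\|=\|\zeta\|\le MZ$. Test with $(w,\vartheta,\zeta)$, conjugate the third equation, and add. The two terms containing $b$ cancel. The left side becomes $\lambda\mathfrak e+\mathfrak a+\mathfrak r$, where, with $M'$ from (3.2),
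$$
\begin{aligned}
\mathfrak e&=\|w\|^2+\langle c_0\vartheta,\vartheta\rangle+\langle\mathsf C\bar\nabla\delta',\bar\nabla\delta'\rangle+M'\|\delta'\|^2,\\
\mathfrak a&=\langle A\nabla w+Bh,\nabla w\rangle+\langle L\nabla w+\Gamma h,h\rangle+\langle\mathsf K\nabla\vartheta,\nabla\vartheta\rangle,\\
\mathfrak r&=\langle b_2\cdot\zeta,\vartheta\rangle+\lambda\langle\bar\nabla\delta',b_1\delta'\rangle-\lambda M'\|\delta'\|^2 .
\end{aligned}
$$
The number $\mathfrak e$ is real, and
$$\mathfrak e\ge mX^2,\quad \operatorname{Re}\mathfrak a\ge mZ^2,\quad|\mathfrak a|\le MZ^2,\quad|\mathfrak r|\le MXZ+M'\ell^{-1}Z^2 .$$
For large $\omega$ the real part of the left side is at least $m(\operatorname{Re}\lambda\,X^2+Z^2)$. Conjugation does not affect real parts, so the weak problem is coercive for each fixed $\lambda$. By Lax–Milgram it has a unique solution.

The angle between $\lambda\mathfrak e$ and $\mathfrak a$ is bounded away from $\pi$. So the modulus of the left side is at least $m(\ell X^2+Z^2)$. The divergence theorem gives
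$$\Big|\int_{\partial\Omega}g_1\bar\vartheta\Big|\le M\big(\|g_1\|_{H^1}\|\vartheta\|+\|g_1\|\|\nabla\vartheta\|\big),$$
so the right side is at most $M\mathfrak F(X+\ell^{-1/2}Z)$. Therefore
$$\ell X+\ell^{1/2}Z\le M\mathfrak F,\qquad\text{and hence}\qquad \ell\|V\|+\|\nabla\zeta\|+\ell^{1/2}\|\zeta\|\le M\mathfrak F.\tag{3.4}$$

**Regularity.** By (3.3),
$$-\operatorname{div}(A'\nabla w)+\nabla\pi=f_1'-\lambda w+\operatorname{div}(B\Gamma^{-1}\zeta).$$
Thus (E1) bounds $\|w\|_{H^2}$. Next (3.3) bounds $\|h\|_{H^1}$, and (E2) bounds $\|\vartheta\|_{H^2}$. Finally apply (E3) with
$$f=h+\overline{\operatorname{div}}(g_2\otimes\nu-b\vartheta-b_1\delta),\qquad g=g_2-(b\vartheta+b_1\delta)\nu,$$
absorbing $M'\|\delta\|_{H^2}$ by interpolation between $H^1$ and $H^3$. By (3.4), each of these four bounds has the form $(M+M'\ell^{-1/2})\mathfrak F$. Enlarging $\omega$ finishes the proof. ∎

### 3.4 Maximal regularity

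In the chart, let $\mathbb E(I)$ be the space of $v$ with $w(t)\in H^1_{0,\sigma}$ and norm $\|v\|_{\mathbb E}=\|V\|_{\mathbb H^2}$. Let $\mathbb F(I)$ be the space of data $(f_1,f_2,f_3,g_1|_{\partial\Omega},g_2|_{\partial\Omega})$ with norm
$$\|(f_1,f_2)\|_{\mathbb H^0}+\|f_3\|_{L^p(I;H^1)}+\inf\sum_{j=1}^2\big(\|g_j\|_{\mathbb H^j}+\omega\|g_j\|_{\mathbb H^0}\big).$$
The infimum is over extensions of the boundary values to $\Omega$.

**Proposition 6.** For $I=\mathbb R$ or $(-\infty,T)$, the operator $\mathcal L=\mathcal L(\partial_t+\omega):\mathbb E(I)\to\mathbb F(I)$ is an isomorphism, and $\|\mathcal L^{-1}\|\le M$.

*Proof.* We use Mikhlin's theorem for symbols with values in the bounded operators between Hilbert spaces. Let $I=\mathbb R$ and $\lambda=\omega+i\tau$.

Extend $g_j$ to $x\in\mathbb R^3$ and put $\gamma_j=(\partial_t+\omega-\Delta)^{j/2}g_j$. Then
$$\|\gamma_j\|_{L^pL^2}\le M(\|g_j\|_{\mathbb H^j}+\omega\|g_j\|_{\mathbb H^0}).$$
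This is clear for $j=2$. For $j=1$ it holds because $(\lambda+|\xi|^2)^{1/2}/((1+\tau^2)^{1/4}+\omega^{1/2}+|\xi|)$ satisfies Mikhlin's bounds in $\tau$, uniformly in $\xi$ and $\omega$.

The operators $R_j=(\lambda-\Delta)^{-j/2}$ and $\lambda\partial_\lambda R_j$ are uniformly bounded from $L^2$ into the norm $\|\cdot\|_{H^j}+\ell^{j/2}\|\cdot\|$. Moreover,
$$\partial_\lambda\mathcal L(\lambda)^{-1}=-\mathcal L(\lambda)^{-1}\mathcal L'\mathcal L(\lambda)^{-1},\qquad\mathcal L'v=(w,\eta^\circ,\delta,0,0),$$
and the data norm $\mathfrak F$ of $\mathcal L'v$ is at most $M\|V\|$. By Proposition 5, the symbol $(f,\gamma_1,\gamma_2)\mapsto(i\tau V,V)\in L^2\times H^2$ therefore satisfies Mikhlin's bounds with constant $M$.

The resulting operator inverts $\mathcal L$ on both sides for functions that are smooth and compactly supported in time, hence everywhere by density. The symbol $\mathcal L(\lambda)^{-1}$ is holomorphic and polynomially bounded for $\operatorname{Re}\lambda\ge\omega$. By Paley–Wiener and density, $\mathcal L^{-1}$ preserves vanishing for $t<T$. The half-line statement follows by extension and restriction. ∎

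## 4. Proof of Theorem 1

### 4.1 The nonlinear estimate

Write (1.1) in the chart as $\mathcal P(v)=0$. To do so, apply $\mathbb P$ to the first equation, divide the second by $\theta$, and apply $J^{-1}$ to the third. Take $\theta^{-1}K\nabla\theta\cdot\nu$ and $\sigma\nu$ as the boundary components. Put
$$\mathcal N(v)=\mathcal P(v)-\mathcal P(0)-\mathcal Lv .$$
From now on $M'$ may also depend on the small number $\varepsilon$ below, but $M$ does not.

**Lemma 7.** Let $T\le1$, and let $v_1,v_2\in\mathbb E(-\infty,T)$ vanish for $t<-1$, with $\|V_i\|_\infty\le\varepsilon$. Then, with $W=V_1-V_2$,
$$\|\mathcal N(v_1)-\mathcal N(v_2)\|_{\mathbb F}\le M\varepsilon\|W\|_{\mathbb H^2}+\Lambda\|W\|_\infty,\qquad\Lambda=M'+M(\|v_1\|_{\mathbb E}+\|v_2\|_{\mathbb E}).\tag{4.1}$$

*Proof.* Let $r$ denote an arbitrary smooth function of $(x,V)$. Let $q,a,a_2$ denote smooth functions whose $V$-derivatives of order $0$ to $4$ are bounded by $M$, where $a$ vanishes at $V=0$ and $a_2$ vanishes there to second order.

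We have $\sigma=\sigma|_{V=0}+\sigma^\circ+a_2$, and likewise for $\eta$. By (3.1), $h=\overline{\operatorname{div}}\sigma^\circ+a\nabla V+r$. So the five components of $\mathcal N$ have the forms
$$
\begin{gathered}
\mathbb P[\operatorname{div}(a\nabla V+r)+r],\qquad
\partial_ta_2+\operatorname{div}(a\nabla V+r)+q[\nabla V,\nabla V]+r\nabla V+r,\\
a\nabla V+r,\qquad a\nabla V+r,\qquad a_2 .
\end{gathered}\tag{4.2}
$$
Let $R$ denote any quantity of the form of the right side of (4.1). We bound the difference of each type of term by $R$.

*The terms $a_2$, in $\mathbb H^2$.* The chain rule and Lemma 4 give $\|a(V_i)\|_\infty\le M\varepsilon$ and $\|a(V_i)\|_{\mathbb H^2}\le\Lambda$. Write
$$a(V_1)-a(V_2)=a_V(x,0)W+\tilde aW,\qquad\tilde a=\int_0^1\big(a_V(x,V_2+sW)-a_V(x,0)\big)ds .$$
The function $\tilde a$ obeys the same two bounds, so $\|\tilde aW\|_{\mathbb H^2}\le R$ by Lemma 4. This treats $a_2$. It also gives $\|a(V_1)-a(V_2)\|_{\mathbb H^2}\le M\|W\|_{\mathbb H^2}+R$.

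*The terms $a\nabla V$, in $\mathbb H^1$.* Apply Lemma 4 and the preceding bounds to $a(V_1)\nabla W+(a(V_1)-a(V_2))\nabla V_2$.

*The terms $r$, in $\mathbb H^1$.* The difference $r(V_1)-r(V_2)$ is bounded by $M'R$ in $\mathbb H^2$, by the first computation, and by $M'\|W\|_\infty$ in $\mathbb H^0$. Apply (T3) and Young's inequality.

*The terms $q[\nabla V,\nabla V]$, in $\mathbb H^0$.* The difference is pointwise at most $M(|\nabla V_1|+|\nabla V_2|)|\nabla W|+M|W||\nabla V_2|^2$. Apply Lemma 4.

*The terms $r\nabla V+r$, in $\mathbb H^0$.* The difference is bounded by $M'\|\nabla W\|_{\mathbb H^0}+M'(1+\|\nabla V_2\|_{\mathbb H^0})\|W\|_\infty$, hence by $R$ after interpolation. This also covers the terms $\omega\|g_j\|_{\mathbb H^0}$ in the norm of $\mathbb F$. ∎

We now make two choices, in this order.

1. Fix $\varepsilon$ so that the product of $M\varepsilon$ in (4.1) and the constant of Proposition 6 is at most $1/16$.
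2. Fix a reference state so close to $\hat z$ that $\hat z\in U:=\{\|V\|_\infty<\varepsilon/4\}$.

This order is possible because $M$ does not depend on the reference state.

### 4.2 Local well-posedness

Take $\hat z=z_0$. By (T1) and a cutoff in time, extend the initial value to $v^\flat\in\mathbb E(\mathbb R)$, supported in $[-1,1]$, with $\|V^\flat\|_\infty<\varepsilon/2$.

The boundary components of $\mathcal P(v^\flat)$ have representatives $g_j$ that lie in $\mathbb H^j$ locally in time. Since $z_0\in\mathcal M_p$, each $g_j(0)$ vanishes on $\partial\Omega$. Replace $g_j$ by $g_j-e^{|t|\Delta_D}g_j(0)$, applying $\bar P$ when $j=2$. This does not change the boundary values. By (T2),
$$\rho:=1_{t>0}\,\mathcal P(v^\flat)\in\mathbb F(-\infty,1).$$
By dominated convergence, $\|\rho\|_{\mathbb F(-\infty,T)}\to0$ as $T\downarrow0$.

If $y$ vanishes for $t<0$, then $v^\flat+y$ solves the problem on $(0,T)$ exactly when
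$$y=-\mathcal L^{-1}\big(\rho+\mathcal N(v^\flat+y)-\mathcal N(v^\flat)\big).\tag{4.3}$$
The right side also vanishes for $t<0$. For such $y$, (T1) gives $\|Y\|_\infty\le CT^{s_0}\|y\|_{\mathbb E}$, where $Y$ is formed from $y$ as $V$ is from $v$. By Lemma 7, the right side of (4.3) has Lipschitz constant at most $\frac1{16}+CT^{s_0}$ on the unit ball of these $y$. For small $T$ it is a contraction of this ball. This proves existence, and the pressure is recovered from the Helmholtz decomposition.

Any solution with the same initial value lies in this ball for small $T$. This gives local uniqueness, hence uniqueness.

For initial values near $z_0$ in $\mathcal M_p$, the functions $v^\flat$ and $\rho$ depend continuously on the data. So the same $T$ works, and the fixed point depends continuously on the data. Covering a compact piece of the orbit by such neighbourhoods gives continuous dependence in $\mathbb E_p(0,T)$ for every $T<T_+$.

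### 4.3 An a priori bound

**Proposition 8.** Every $\hat z\in\mathcal A$ has a neighbourhood $U$ in $\mathcal A$ and a constant $C$ with the following property. If $z\in\mathbb E_p(t_0,t_1)$ is a solution with values in $U$, and $0<\tau<t_1-t_0\le1$, then $\|z\|_{\mathbb E_p(t_0+\tau,t_1)}\le C\tau^{-2}$.

*Proof.* Take $U$ as in §4.1, and let $t_0=0$. Choose cutoffs $0\le\chi_n\le1$ that vanish for $t\le2^{-n-1}\tau$, equal $1$ for $t\ge2^{-n}\tau$, and satisfy $|\chi_n'|\le C2^n/\tau$. Since $\mathcal N$ is local in time,
$$\mathcal L(\chi_nv)=-\chi_n\mathcal N(\chi_{n+1}v)-\chi_n\mathcal P(0)+\chi_n'(w,\eta^\circ,\delta,0,0).$$
Put $\beta_n=\|\chi_nv\|_{\mathbb E(-\infty,t_1)}$. Directly from the definitions,
$$\|\chi_ng\|_{\mathbb H^j}\le\|g\|_{\mathbb H^j}+C2^n\tau^{-1}\|g\|_{\mathbb H^0}.$$
By (4.2) and (T3), the boundary representatives of $\mathcal N(\chi_{n+1}v)$ have $\mathbb H^0$-norm at most $M'(1+\beta_{n+1}^{1/2})$. Lemma 7 with $v_2=0$ therefore gives
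$$\beta_n\le\tfrac1{16}\beta_{n+1}+M'2^n\tau^{-1}(1+\beta_{n+1}^{1/2})\le\tfrac18\beta_{n+1}+M'4^n\tau^{-2}.$$
Since $z\in\mathbb E_p(0,t_1)$, we have $\beta_n=O(2^n)$. Iteration yields $\beta_0\le2M'\tau^{-2}$. The chain rule and Lemma 4 transfer the bound from $v$ to $z$. ∎

### 4.4 Continuation

Let the orbit be precompact. Then $\mathsf N$ is bounded, so $\int_0^{T_+}\mathsf D<\infty$. The equations and (2.1) give
$$\|\partial_tu\|_{(H^1_{0,\sigma})^*}+\|\partial_t\eta\|_{(H^2)^*}+\|\partial_td\|\le C(1+\mathsf D).$$
So $(u,\eta,d)$ is uniformly continuous in time in these weak norms.

We claim that $z$ is uniformly continuous into $\mathcal X$. Otherwise, for every small $r>0$ there are times with $s_n-t_n\to0$ and $\|z(s_n)-z(t_n)\|_{\mathcal X}=r$. By compactness we get two states in the closure of the orbit, at distance $r$, with the same $(u,\eta,d)$. For small $r$ this contradicts $\eta_\theta>0$.

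Cover the closure of the orbit by finitely many neighbourhoods from Proposition 8. By uniform continuity there is $\tau>0$ such that every time interval of length $2\tau$ is mapped into one of them. Hence
$$\sup_{2\tau\le t<T_+}\|z\|_{\mathbb E_p(t-\tau,t)}<\infty.\tag{4.4}$$
If $T_+<\infty$, then $z\in\mathbb E_p(0,T_+)$ and $z(T_+)\in\mathcal M_p$, so §4.2 extends the solution. Thus $T_+=\infty$.

Finally, let $z$ be any maximal solution and $q>p$. For almost every $t_1$ we have $z(t_1)\in H^2\times H^2\times H^3$, so $z(t_1)\in\mathcal M_q$. The $\mathbb E_q$-solution starting there agrees with $z$ by uniqueness. By the criterion just proved, it cannot end before $T_+$. This completes (a), and (4.4) with $q$ in place of $p$ completes (b). ∎

## 5. Proof of Theorem 2

Let $\mathcal B_r$ be the closed ball of radius $r$ about $z_*$ in $\mathcal M_p$. For small $r$ it is precompact in $\mathcal A$, so a solution cannot cease to exist while it stays in $\mathcal B_r$. By Proposition 8 with exponent $2p$,
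$$z([0,t])\subset\mathcal B_r,\ \ t\ge1\quad\Longrightarrow\quad\|z\|_{\mathbb E_{2p}(t-1/4,t)}+\|z(t)\|_{X_{2p}}\le C.\tag{5.1}$$
Below, $\Theta$ denotes the spatial mean of $\theta$. By Poincaré's inequality and (2.1), $\|\theta-\Theta\|^2\le C\mathsf D$.

### 5.1 Proof of (a)

Use the chart with $\bar d=d_*$. Then $\tilde\psi=\psi_0(\theta)+\mathcal W$, where $\mathcal W$ is comparable to $|G|^2$. By Taylor's formula,
$$\mathcal W_\theta,\ \mathcal W_\delta=O(|G|^2),\qquad\mathcal W_G:G=2\mathcal W+O(|G|^3).$$
Test (3.1) with $\delta$ minus its mean, and use $\sigma\nu=0$. In $\mathcal B_r$, for small $r$, this gives $\|\nabla\delta\|\le C\|h\|$.

Let $e_0=\psi_0-\theta\psi_0'$, so that $e_0'(\theta_*)>0$. Define $\theta_\infty$ near $\theta_*$ by $|\Omega|e_0(\theta_\infty)=\mathsf E(z_0)$. Conservation of energy gives
$$|\Theta-\theta_\infty|\le C(\|\theta-\Theta\|+\|u\|^2+\|\nabla\delta\|^2).$$
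By strict concavity in $\theta$, the functional
$$\mathsf H=\int\tfrac12|u|^2+\psi+(\theta-\theta_\infty)\eta-\psi_0(\theta_\infty)$$
is comparable to $\|u\|^2+\|\theta-\theta_\infty\|^2+\|\nabla\delta\|^2$. Hence $\mathsf H\le C\mathsf D$. Also $\mathsf H'=-\theta_\infty\mathsf D$. So, as long as $z$ stays in $\mathcal B_r$, for $t<t'$,
$$\mathsf H(t)\le e^{-ct}\mathsf H(0),\qquad\|d(t')-d(t)\|\le C\int_t^{t'}\mathsf D^{1/2}\le C\mathsf H(t)^{1/2}.\tag{5.2}$$
In particular, $\|z(t)-z_*\|_{L^2\times L^2\times H^1}\le C\|z_0-z_*\|_{X_p}$.

If $z_0$ is close enough to $z_*$, interpolation with (5.1) gives $z(t)\in\mathcal B_{r/2}$ for $t\ge1$. Continuous dependence gives the same for $t\le1$. So $z$ never leaves $\mathcal B_r$ and is global. By (5.2) it converges exponentially in $L^2\times L^2\times H^1$ to a constant state. Interpolation with (5.1) gives exponential convergence in $X_p$. ∎

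### 5.2 A Łojasiewicz–Simon inequality for the entropy

Let $\psi$ be analytic, and let $z_*$ be an equilibrium with energy $\mathsf E_*$ and entropy $\mathsf N_*$.

**Lemma 9.** There are $r,C>0$ and $\beta\in(0,\frac12]$ such that
$$|\mathsf N(z)-\mathsf N_*|^{1-\beta}\le C\,\mathsf D(z)^{1/2}$$
for all $z\in\mathcal B_r\cap(H^2\times H^2\times H^3)$ with $\mathsf E(z)=\mathsf E_*$.

*Proof.* Use a reference state close to $z_*$. For $y=(\Theta,\delta)$ with $\Theta$ constant, define
$$\mathcal G(y)=\Theta^{-1}\Big(\mathsf E_*-\int\tilde\psi(x,\Theta,\delta,\bar\nabla\delta)\Big).$$
Then $\partial_\Theta\mathcal G=\Theta^{-2}(\mathsf E(0,\Theta,d)-\mathsf E_*)$. So $z_*$ gives a critical point of $\mathcal G$ with value $\mathsf N_*$. Translate this point to $y=0$, and put
$$\mathsf V=\mathbb R\times H^1,\quad\mathsf X=\mathbb R\times H^3,\quad\mathsf Y=\mathbb R\times H^1\times H^{3/2}(\partial\Omega)\subset\mathsf V^*.$$
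The last two components of $\mathcal G'$ in $\mathsf Y$ are the Euler–Lagrange expression and its boundary term. Since $H^2$ is a Banach algebra, $\mathcal G':\mathsf X\to\mathsf Y$ is analytic near $0$.

*Step 1: the Fredholm property.* By Gårding's inequality, the symmetric operator $\mathcal G''(0):\mathsf V\to\mathsf V^*$ is Fredholm of index $0$. We show the same from $\mathsf X$ to $\mathsf Y$.

Up to compact terms and a constant factor, its $\delta$-part is the Neumann operator of (E3) with a coefficient $\mathsf C_*\in H^2$ uniformly close to $\mathsf C$. We have
$$\|(\mathsf C_*-\mathsf C)\bar\nabla\delta\|_{H^2}\le M\|\mathsf C_*-\mathsf C\|_\infty\|\bar\nabla\delta\|_{H^2}+M'\|\bar\nabla\delta\|_\infty .$$
The first term can be absorbed in (E3), and the second is compact. So the operators along the segment from $\mathsf C$ to $\mathsf C_*$ are semi-Fredholm and have the same index. At $\mathsf C$ the index is $0$, by (3.2), Lax–Milgram and (E3).

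*Step 2: reduction to finite dimensions.* Let $\Pi$ be the $L^2$-orthogonal projection onto the kernel of $\mathcal G''(0)$ in $\mathsf V$. Then $\mathcal G''(0)+\Pi$ is an isomorphism $\mathsf V\to\mathsf V^*$. Being injective of index $0$, it is also an isomorphism $\mathsf X\to\mathsf Y$. So $\Xi=\mathcal G'+\Pi$ has a local analytic inverse.

For small $\xi$ in the kernel, put $y(\xi)=\Xi^{-1}(\xi)$ and $g(\xi)=\mathcal G(y(\xi))$. Łojasiewicz's inequality for the analytic function $g$ gives $|g(\xi)-g(0)|^{1-\beta}\le C|\nabla g(\xi)|$.

Let $y$ be small in $\mathbb R\times C^1$, and put $\xi=\Pi y$. The Hessian $\mathcal G''$ is continuous from $\mathbb R\times C^1$ into the bounded operators $\mathsf V\to\mathsf V^*$. Hence
$$\|y-y(\xi)\|_{\mathsf V}\le C\|\Xi(y)-\xi\|_{\mathsf V^*}=C\|\mathcal G'(y)\|_{\mathsf V^*}.$$
It follows that $\|\mathcal G'\|_{\mathsf V^*}\le C\|\mathcal G'(y)\|_{\mathsf V^*}$ on the segment from $y$ to $y(\xi)$. Consequently $|\mathcal G(y)-g(\xi)|\le C\|\mathcal G'(y)\|_{\mathsf V^*}^2$ and $|\nabla g(\xi)|\le C\|\mathcal G'(y)\|_{\mathsf V^*}$. Thus
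$$|\mathcal G(y)-\mathsf N_*|^{1-\beta}\le C\|\mathcal G'(y)\|_{\mathsf V^*}.\tag{5.3}$$

*Step 3: return to the entropy.* Given $z$, let $y$ consist of its mean temperature and its director. Since $\psi(\theta)+(\theta-\Theta)\eta=\psi(\Theta)+O(|\theta-\Theta|^2)$ and $\mathsf E(z)=\mathsf E_*$,
$$|\mathsf N(z)-\mathcal G(y)|\le C(\|u\|^2+\|\theta-\Theta\|^2).$$
The formula for $\partial_\Theta\mathcal G$, identity (3.1) and the condition $\sigma\nu=0$ give
$$\|\mathcal G'(y)\|_{\mathsf V^*}\le C(\|u\|^2+\|\theta-\Theta\|+\|h\|).$$
Combine these with (5.3) and (2.1), using $2(1-\beta)\ge1$. ∎

### 5.3 Proof of (b) and (c)

We first record a compactness fact.

**(C)** *Let $z_n$ be solutions on a fixed compact interval, bounded in $\mathbb E_{2p}$, with values in a compact subset of $\mathcal A$, and with $\int\mathsf D(z_n)\,dt\to0$. Then a subsequence converges in $X_p$, uniformly in time, to an equilibrium.*

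Indeed, $\mathbb E_{2p}$ embeds compactly in the continuous $X_p$-valued functions. By (2.1), a limit satisfies $u=0$, $\nabla\theta=0$, $h=0$ and $\partial_td=0$, and it has $d\in H^3$. Its temperature is constant in time, because its energy is constant and $e_\theta>0$.

**Lemma 10.** Let $r$ be small. Let $z_n:[0,s_n]\to\mathcal B_r$ be solutions with $\mathsf E=\mathsf E_*$, $\mathsf N\le\mathsf N_*$ and $z_n(0)\to z_*$. Then $z_n(s_n)\to z_*$ in $X_p$.

*Proof.* We may pass to subsequences. If $s_n\le1$, use continuous dependence. So let $s_n\ge1$.

Where $\mathsf N<\mathsf N_*$, Lemma 9 gives $-\frac d{dt}(\mathsf N_*-\mathsf N)^\beta\ge c\,\mathsf D^{1/2}$. Once $\mathsf N$ reaches $\mathsf N_*$, the dissipation vanishes. Hence
$$\|d_n(s_n)-d_n(0)\|\le C(\mathsf N_*-\mathsf N(z_n(0)))^\beta\to0 .$$
Also $\int_0^{s_n}\mathsf D\le\mathsf N_*-\mathsf N(z_n(0))\to0$. By (5.1) and (C), a subsequence of $z_n(s_n)$ converges to an equilibrium in $\mathcal B_r$ with director $d_*$ and energy $\mathsf E_*$. Since $e_\theta>0$, this equilibrium is $z_*$. ∎

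*Proof of (b).* By Theorem 1(b) and (C), there are $t_n\to\infty$ such that $z(t_n)$ converges to an equilibrium $z_*$. Then $\mathsf E=\mathsf E_*$ and $\mathsf N(z(t))\uparrow\mathsf N_*$. Fix a small $r$. If $z$ left $\mathcal B_r$ after every $t_n$, the first exit times would contradict Lemma 10. So $z$ eventually stays in $\mathcal B_r$, and $r$ is arbitrary. ∎

*Proof of (c).* Let $z_*$ be a local maximizer. If it were unstable, then for some small $r$ there would be solutions of energy $\mathsf E_*$ with $z_n(0)\to z_*$ that reach distance $r$ from $z_*$. Their first exit times contradict Lemma 10.

Conversely, let $z_*$ be stable, and let $z_0$ be close to $z_*$ with the same energy. Its orbit stays in $\mathcal B_r$, so by (b) it converges to an equilibrium in $\mathcal B_r$. By Lemma 9 this equilibrium has entropy $\mathsf N_*$. Since entropy is non-decreasing, $\mathsf N(z_0)\le\mathsf N_*$. ∎

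## 6. Proof of Theorem 3

Rotate so that $d=e_3$. For $\varphi=(\varphi_1,\varphi_2,0)$ put
$$\mathsf s=\partial_1\varphi_1+\partial_2\varphi_2,\quad\mathsf t=\partial_1\varphi_2-\partial_2\varphi_1,\quad\mathsf j=\partial_1\varphi_1\partial_2\varphi_2-\partial_1\varphi_2\partial_2\varphi_1 .$$
Then $\psi_{FF}[\nabla\varphi,\nabla\varphi]$ equals
$$
\begin{aligned}
Q_\alpha&=k_1\mathsf s^2+k_2\mathsf t^2-2\alpha\mathsf j+k_3|\partial_3\varphi|^2\\
&=(k_1-\tfrac\alpha2)\mathsf s^2+(k_2-\tfrac\alpha2)\mathsf t^2+\tfrac\alpha2\big[(\partial_1\varphi_1-\partial_2\varphi_2)^2+(\partial_1\varphi_2+\partial_2\varphi_1)^2\big]+k_3|\partial_3\varphi|^2 .
\end{aligned}
$$
For $k_3>0$, this is pointwise positive definite exactly when $0<\alpha<2\min(k_1,k_2)$.

**Sufficiency of the range.** We first show that $\int_HQ_{\alpha^*}\ge0$ for every half-space $H$. A nonempty slice $H\cap\{x_3=\text{const}\}$ is a plane or a half-plane. On a plane, $\int\mathsf j=0$. A half-plane may be taken to be $\{x_2>0\}$.

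Take the Fourier transform in $x_1$, and write $\hat\varphi_1=i(\operatorname{sgn}\xi)\,a(x_2)$ and $\hat\varphi_2=b(x_2)$. Put
$$\mathsf S=b'-|\xi|a,\qquad\mathsf T=a'-|\xi|b,\qquad f=a+b.$$
At frequency $\xi$, the integrals of $\mathsf s^2,\mathsf t^2,\mathsf j$ contribute $\|\mathsf S\|^2$, $\|\mathsf T\|^2$ and $|\xi|\operatorname{Re}(a(0)\overline{b(0)})$ respectively, with norms in $L^2(0,\infty)$. Now
$$\|\mathsf S+\mathsf T\|^2=\|f'-|\xi|f\|^2=\|f'+|\xi|f\|^2+2|\xi||f(0)|^2\ge8|\xi|\operatorname{Re}(a(0)\overline{b(0)}).$$
By Cauchy–Schwarz,
$$\|\mathsf S+\mathsf T\|^2\le\Big(\frac1{k_1}+\frac1{k_2}\Big)\big(k_1\|\mathsf S\|^2+k_2\|\mathsf T\|^2\big)=\frac4{\alpha^*}\big(k_1\|\mathsf S\|^2+k_2\|\mathsf T\|^2\big).$$
Together these give $\int_HQ_{\alpha^*}\ge0$.

If $0<\alpha<\alpha^*$, then $Q_\alpha$ is a strict convex combination of $Q_{\alpha^*}$ and a pointwise positive definite $Q_{\alpha_0}$ with $\alpha_0>0$ small. So (A3) holds.

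**Necessity of the range.** Condition (A3) implies the Legendre–Hadamard condition, which here says $k_1,k_2,k_3>0$. Now take $\xi=1$.

For $a=-b=e^{-x_2}$ we have $\mathsf S=\mathsf T=0$, and the form equals $2\alpha$. For
$$a+b=e^{-x_2},\qquad a-b=\frac{2(k_2-k_1)}{k_1+k_2}\,x_2e^{-x_2},$$
we have $(\mathsf S,\mathsf T)=-\frac{2}{k_1+k_2}(k_2,k_1)e^{-x_2}$, and the form equals $\frac12(\alpha^*-\alpha)$.

Multiplying the corresponding real fields by slowly varying cutoffs shows that (A3) fails if $\alpha\le0$ or $\alpha\ge\alpha^*$.

**Proof of (a).** For $\tau_0=0$ we have $\psi-\psi_0=\frac12Q_\alpha(F)$ on $\mathcal Z$. This is positive definite, so Theorem 2(a) applies.

**Proof of (b).** For $\varphi=(x_1,x_2,0)$ we have $Q_\alpha=4k_1-2\alpha$, and for $\varphi=(-x_2,x_1,0)$ we have $Q_\alpha=4k_2-2\alpha$. One of these is negative. By (3.2), the form $\int_\Omega Q_\alpha$ therefore has a negative lowest eigenvalue. By (E3), its eigenfunction $\varphi$ lies in $H^3$, and $(\mathsf C\nabla\varphi)\nu=0$.

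Use the chart at $z_*$, and consider the map
$$(\Theta,\delta)\mapsto\big(\mathsf E(0,\Theta,d),\ \sigma\nu|_{\partial\Omega}\big),\qquad \mathbb R\times H^3\to\mathbb R\times H^{3/2}(\partial\Omega).$$
Its derivative at $(\theta_*,0)$ is $(\vartheta,\delta)\mapsto(|\Omega|e_0'(\theta_*)\vartheta,(\mathsf C\nabla\delta)\nu)$. This is onto, by (3.2), Lax–Milgram and (E3), and its kernel contains $(0,\varphi)$.

The implicit function theorem gives a curve of states $z_s=(0,\Theta_s,d_s)\in\mathcal M_p$ of energy $\mathsf E_*$, passing through $z_*$ with tangent $(0,\varphi)$. On this curve $\mathsf N$ equals the functional $\mathcal G$ of Lemma 9. Hence
$$\mathsf N(z_s)=\mathsf N_*-\frac{s^2}{2\theta_*}\int_\Omega Q_\alpha(\nabla\varphi)+o(s^2)>\mathsf N_*$$
for small $s\ne0$. By Theorem 2(c), $z_*$ is unstable.

**Proof of (c).** Work in $\{x_2>0\}$, with functions that are independent of $x_3$ and $2\pi$-periodic in $x_1$. In the linearization the temperature decouples, leaving
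$$\partial_tw+\nabla\pi=\operatorname{div}(A\nabla w+Bh),\quad\operatorname{div}w=0,\quad\partial_t\delta=L\nabla w+\Gamma h,\quad h=\operatorname{div}(\mathsf C\nabla\delta),$$
with $w=0$ and $(\mathsf C\nabla\delta)\nu=0$ on the boundary. The Fourier modes in $x_1$ decouple.

On fields of frequency $\pm1$, the form $\int Q_\alpha$ is the coercive form $\int Q_{\alpha_0}$ plus a boundary form of finite rank. So it is closed and semibounded, and its self-adjoint operator has a finite-dimensional negative spectral subspace. By the test fields above, this subspace is nontrivial. Let $\varphi$ be an eigenfunction with negative eigenvalue. It solves a constant-coefficient ODE in $x_2$, so it is smooth and decays exponentially.

The negative spectrum is bounded away from $0$. The spectral theorem and scaling therefore give
$$-\int Q_\alpha(\nabla\delta)\le Cn^{-2}\|h\|^2$$
for fields of frequency $\pm n$ that satisfy the boundary condition.

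Take the data $w=0$, $\delta=\varphi(nx)$, and project any strong solution onto the frequencies $\pm n$. The quantity $\mathfrak e=\|w\|^2+\int Q_\alpha(\nabla\delta)$ starts at $\mathfrak e(0)=-c'\|\nabla\delta(0)\|^2$, with $c'>0$ independent of $n$. By the energy identity and (A2),
$$-\mathfrak e'\ge2m\|h\|^2\ge2cn^2(-\mathfrak e).$$
Since $-\mathfrak e\le C\|\nabla\delta\|^2$, we obtain $\|\nabla\delta(t)\|\ge c''e^{cn^2t}\|\nabla\delta(0)\|$. Every Sobolev norm of the data grows only polynomially in $n$, so no estimate with a finite loss of derivatives can hold. ∎
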